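\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\GC}{\mathrm{GC}}\newcommand{\Tr}{\mathrm{Tr}}

\title[Existence of $p$-rational fields]
{On the existence of $p$-rational cyclic cubic fields and of
$p$-rational multiquadratic fields of degree sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $p$ be a prime.
We prove that a $p$-rational cyclic cubic field exists whenever $p$ exceeds an
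effectively computable constant.
In fact, almost all of the simplest cubic fields with parameter at most $\sqrt{p\log p}$
are $p$-rational.
We also prove, for all large $p$, the case $t=4$ of Greenberg's conjecture on
$p$-rational fields with Galois group $(\bZ/2\bZ)^t$.
Both results rest on an estimate for vanishing Fermat quotients of parametric units,
which is non-trivial as soon as the parameter runs over an interval longer than
a constant times $\sqrt{p}$.
\end{abstract}

\section{Introduction}\label{seIntro}

Let $p$ be an odd prime and $K$ a number field with $r_2$ complex places and class
number $h_K$.
We write $\mathfrak{X}_K$ for the Galois group of the maximal abelian pro-$p$ extension
of $K$ unramified outside $p$.
The field $K$ is called \textit{$p$-rational} if
\[
\mathfrak{X}_K\cong\bZ_p^{r_2+1}.
\]
Equivalently, the maximal pro-$p$ extension of $K$ unramified outside $p$ has a free
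pro-$p$ Galois group (cf. \cite{MN90}).
For a finite abelian group $G$, let $\GC(G,p)$ be the assertion that some $p$-rational
field has Galois group $G$ over $\bQ$.
We denote the cyclic group of order $n$ by $C_n$.

Greenberg \cite[Conjecture 4.8]{Gre16} conjectured $\GC(C_2^t,p)$ for all $t\geq1$ and
all odd $p$.
From a totally complex field of this kind he constructed Galois representations with open
image in $\mathrm{GL}_n(\bZ_p)$ for $4\leq n\leq 2^{t-1}-3$, a range which is non-empty
from $t=4$ on.
Barbulescu-Ray \cite[Problem 1.1]{BR20} posed the problem of deciding $\GC(G,p)$ for
an arbitrary abelian $G$.

For $G=C_2$, the works of Hartung \cite{Har74} and Byeon \cite{Bye01} provide imaginary
and real examples for every $p\geq5$.
The case $G=C_2^2$ was settled by Barbulescu-Ray \cite{BR20} and by
Benmerieme-Movahhedi \cite{BM21}.
Koperecz \cite{Kop23} obtained $\GC(C_2^3,p)$ for infinitely many $p$, and asked for
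totally real examples with this group (see also \cite{CLS22}, \cite{LG26}).
For $5\leq p\leq 97$, numerical examples with $t\geq7$ are listed in \cite{BR20}.

Less is known for groups of odd order.
Lim \cite{Lim22} proved $\GC(C_\ell,p)$ when $\ell$ is a Sophie Germain prime and
$p<4\ell$ is a primitive root modulo $\ell$.
Barbulescu-Ray \cite{BR20} derived $\GC(C_3,p)$ for $p\geq5$ from the
Cohen-Lenstra-Martinet heuristics together with a conjecture of Hofmann and Zhang on
$p$-adic regulators.
Gras \cite{Gra16} conjectured that a fixed number field is $p$-rational for all large $p$,
but this is not known for any cyclic cubic field.

Our main result establishes $\GC(C_3,p)$ unconditionally for all large $p$.
For $m\in\bZ$, let $L_m$ be Shanks' simplest cubic field \cite{Sha74}, that is,
the cyclic cubic field generated by a root of
\[
f_m(X)=X^3-mX^2-(m+3)X-1.
\]
This polynomial has discriminant $\Delta_m^2$, where $\Delta_m:=m^2+3m+9$.
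All implied constants in this paper are effectively computable, and they are absolute
unless a subscript indicates otherwise.

\begin{theorem}\label{thmain}
Let $p\geq5$ be a prime and $M=\lfloor\sqrt{p\log p}\rfloor$.
Then $L_m$ is $p$-rational for all but $O(M/\log\log p)$ of the integers $1\leq m\leq M$.
In particular, a $p$-rational cyclic cubic field exists for every sufficiently large
prime $p$.
\end{theorem}
\begin{corollary}\label{cormain}
{\rm (i)} As $p\to\infty$, there are at least $(1+o(1))\sqrt{p\log p}$ distinct
$p$-rational cyclic cubic fields.\\
{\rm (ii)} For every sufficiently large prime $p$, there is a cubic Dirichlet character
$\chi$, of conductor prime to $p$ and less than $2p\log p$, whose generalized Bernoulli
number $B_{p-1,\chi}$ is a unit at each prime above $p$.
\end{corollary}

The same method gives the case $t=4$ of Greenberg's conjecture for all large $p$.
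For $m\geq1$, we put $a=3m$ and
\[
K_m:=\bQ\bigl(\sqrt{-1},\sqrt{a(a+1)},\sqrt{a(a+2)},\sqrt{a(a+3)}\bigr).
\]
\begin{theorem}\label{thGre}
The field $K_m$ has Galois group $C_2^4$ over $\bQ$.
With $p$ and $M$ as in Theorem \ref{thmain}, the field $K_m$ and all of its subfields are
$p$-rational for all but $O(M/\log\log p)$ of the integers $1\leq m\leq M$.
In particular, for every sufficiently large prime $p$, the assertion $\GC(C_2^t,p)$ holds
for $t\leq4$, and there is a totally real $p$-rational field with group $C_2^3$.
\end{theorem}

The constructions in \cite{Bye01}, \cite{BR20}, \cite{BM21} and \cite{Kop23} use quadratic
fields such as $\bQ(\sqrt{p^2-1})$, which have an explicit unit and class number less
than $p$.
We too use explicit units and the size of the class number.
However, $h_{L_m}$ is typically about $m^2$ up to logarithms, so that $m$ cannot be much
larger than $\sqrt{p}$.
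In this range we cannot prescribe $m$ modulo $p$, and the difficulty is to show that the
units are not local $p$-th powers.
We do this by means of the following estimate.

Let $\bF$ be an algebraic closure of $\bF_p$.
The degree of a rational function is the larger of the degrees of its numerator and
denominator in lowest terms.
For $m\in\bZ$, we put
\[
\delta(m):=\frac{m-m^p}{p}\bmod p.
\]
\begin{theorem}\label{thcount}
Let $n\geq2$, $r\geq1$ and $c\geq1$ be integers, and $p$ a prime not dividing $n$.
Let $R_1,R_2\in\bF[u]$ be non-zero coprime polynomials with $\deg R_1R_2\leq r$ such that
$R=R_1/R_2$ is not an $n$-th power in $\bF(u)$.
Suppose that $Z\in\bF(u)$ has degree at most $cp$ and satisfies
\begin{align}
\bigl(Z'(u)+u^{p-1}\bigr)^n=\frac{R(u^p)}{R(u)}.\label{eqZ}
\end{align}
Then, for every integer $1\leq M\leq p/2$,
\[
\#\bigl\{1\leq m\leq M\ \big|\ Z\ \text{is regular at}\ m,\ Z(m)=\delta(m)\bigr\}
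=O_{n,r,c}\bigl((Mp)^{1/3}\bigr).
\]
\end{theorem}

For $M$ of order $p$, this is an analogue of the bound $O(p^{2/3})$ for the fibres of the
truncated logarithm, which Mit'kin \cite{Mit92} and Heath-Brown \cite{Hea96} deduced from
a differential equation by Stepanov's method \cite{Ste69}.
What we need is that the bound remains $o(M)$ whenever $M/\sqrt{p}\to\infty$.

In Section \ref{seStep}, we prove Theorem \ref{thcount}.
Section \ref{seUnit} applies it to units of cubic and quadratic fields.
In Section \ref{seProof}, we treat the class numbers and complete the proofs.
There we also give a short argument which covers small primes when $p\equiv2\pmod 3$:
\begin{theorem}\label{thinert}
For every prime $p\geq5$ with $p\equiv2\pmod3$, at least one of $L_{-1}$ and $L_{-1-p}$
is $p$-rational.
\end{theorem}
\begin{remark}
We have not computed the thresholds in Theorems \ref{thmain} and \ref{thGre}.
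Thus our arguments leave out finitely many primes $p\equiv1\pmod3$ for $C_3$, and
finitely many primes for $C_2^4$.
They give no result for $t\geq5$.
\end{remark}

\section{Stepanov's method in short intervals}\label{seStep}

Our auxiliary polynomial is built from a large number of translates of one function, as is
that of Hanson-Petridis \cite{HP21}.
We take it to be a determinant, in the manner of Bombieri-Pila \cite{BP89}.

We keep the notation of Theorem \ref{thcount}, and put
\[
E(u):=Z'(u)+u^{p-1},\qquad S:=R_1R_2,\qquad B:=2n+r.
\]
Let $\cK=\bF(x)$, with derivation $\partial=d/dx$.
For $y\in\bZ$, we define
\[
Z_y(x):=Z(x+y)+\frac{(x+y)^p-x^p-y}{p}\in\cK,
\]
where the last term is a polynomial in $\bZ[x]$ reduced modulo $p$.
Then
\begin{align}
\partial Z_y=E(x+y)-x^{p-1},\qquad E(x+y)^n=\frac{R(x^p+y)}{R(x+y)}.\label{eqder}
\end{align}
For $x_0\in\bZ$, the definition of $\delta$ shows that
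\begin{align}
Z(x_0+y)=\delta(x_0+y)\quad\Longleftrightarrow\quad Z_y(x_0)=\delta(x_0).\label{eqshift}
\end{align}

\begin{lemma}\label{lemrank}
Let $A$, $J$ and $M$ be positive integers with $BAJ\leq M<p$.
Then the matrix
\[
\bigl(y^aZ_y^j\bigr)_{1\leq y\leq M;\ 0\leq a<A,\ 0\leq j<J},
\]
with rows indexed by $y$ and columns by $(a,j)$, has rank $AJ$ over $\cK$.
\end{lemma}
\begin{proof}
Let $P\in\cK[Y,T]$ be irreducible, of degree $a$ in $Y$ and of degree $b<p$ in $T$.
We claim that
\begin{align}
\#\{1\leq y\leq M\mid P(y,Z_y)=0\}\leq 2nab+rb+a.\label{eqclaim}
\end{align}
This is clear for $b=0$, so we suppose $b\geq1$.
Write $P_T$ for the partial derivative in $T$, and $P^\partial$ for the polynomial
obtained by applying $\partial$ to the coefficients of $P$.
We put
\begin{align*}
Q:=R_1(x+Y)R_2(x^p+Y)\bigl(x^{p-1}P_T-P^\partial\bigr)^n-R_1(x^p+Y)R_2(x+Y)P_T^n.
\end{align*}
If $P(y,Z_y)=0$, then differentiation and (\ref{eqder}) give
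$x^{p-1}P_T-P^\partial=E(x+y)P_T$ at the point $(y,Z_y)$, and hence $Q(y,Z_y)=0$.
We have $\deg_YQ\leq na+r$ and $\deg_TQ\leq nb$.
If $P\nmid Q$, the resultant of $P$ and $Q$ with respect to $T$ is therefore a non-zero
element of $\cK[Y]$, of degree at most $2nab+rb$, which vanishes at each such $y$.
This gives (\ref{eqclaim}).

It remains to exclude $P\mid Q$.
Let $\cF=\cK(Y)(z)$, where $P(Y,z)=0$.
This extension of $\cK(Y)$ has degree $b<p$, so it is separable.
Thus $\partial$ extends uniquely to $\cF$ with $\partial Y=0$, and
$\partial z=-P^\partial(Y,z)/P_T(Y,z)$.
If $P\mid Q$, the element $e:=\partial z+x^{p-1}$ satisfies
\[
e^n=\frac{R(x^p+Y)}{R(x+Y)}.
\]
Since $R$ is not an $n$-th power, its order at some $\alpha\in\bF$ is not divisible by $n$.
At $Y=\alpha-x$ the function $R(x^p+Y)$ is finite and non-zero, because
$x^p+\alpha-x\notin\bF$.
Hence the order of $e^n$ at $Y=\alpha-x$ is not divisible by $n$, and $e\notin\cK(Y)$.
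The field $\bF$ contains the $n$-th roots of unity, so $e$ generates a non-trivial Kummer
extension of $\cK(Y)$ and has trace zero.
Taking the trace from $\cF$ to $\cK(Y)$, which commutes with $\partial$, we get
\[
\partial(\Tr\, z)=-bx^{p-1}.
\]
Now apply $\partial^{p-1}$.
The left side becomes $0$, since $\partial^p=0$ on $\bF(x,Y)$, while the right side becomes
$b\neq0$.
This contradiction proves (\ref{eqclaim}).

If the lemma were false, a non-zero polynomial of degree less than $A$ in $Y$ and less than
$J$ in $T$ would vanish at all $M$ points $(y,Z_y)$.
Summing (\ref{eqclaim}) over its irreducible factors, we would obtain
\[
M\leq 2n(A-1)(J-1)+r(J-1)+(A-1)<BAJ.\qedhere
\]
\end{proof}

If $m\in\bZ$ and $S(m)\neq0$ in $\bF$, then (\ref{eqZ}) shows that $E$ is regular at $m$
and that $E(m)^n=1$.
We fix $\zeta\in\bF$ with $\zeta^n=1$ and put
\[
\cB:=\bigl\{m\in\bZ\ \big|\ Z\ \text{is regular at}\ m,\ Z(m)=\delta(m),\
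S(m)\neq0,\ E(m)=\zeta\bigr\}.
\]
Let $G\in\bF[u]$ be the denominator of $Z$.
For a set $\cY$ of $k=AJ<p$ integers, we define
\[
D(x):=\det\bigl(y^aZ_y^j\bigr)_{y\in\cY;\ 0\leq a<A,\ 0\leq j<J}\cdot
\prod_{y\in\cY}G(x+y)^{J-1}.
\]
Both $G(x+y)$ and $G(x+y)Z_y$ are polynomials of degree at most $(c+1)p$.
Hence $D\in\bF[x]$ and
\begin{align}
\deg D\leq(c+1)kJp.\label{eqdeg}
\end{align}
We write $\xi_+=\max\{\xi,0\}$.

\begin{lemma}\label{lemorder}
Let $x_0\in\bZ$ and $g(x_0):=\#\{y\in\cY\mid x_0+y\in\cB\}$.
Then $D$ vanishes at $x_0$ to order at least $(g(x_0)-A)_+^2/(2r)$.
\end{lemma}
\begin{proof}
Put $\cY_0=\{y\in\cY\mid x_0+y\in\cB\}$, $g=g(x_0)$ and $s=x-x_0$.
We choose $d\in\bF[x]$ with
\[
d(x_0)=\delta(x_0),\qquad \partial d\equiv-x^{p-1}\pmod{s^{p-1}}.
\]
Replacing every $Z_y$ by $Z_y-d$ is a unipotent transformation of the columns, so it does
not change $D$.

By (\ref{eqZ}), we have $E'/E=-R'/(nR)$.
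It follows by induction that $E^{(i)}=EN_i/S^i$, where $N_i\in\bF[u]$ has degree at most
$ri$.
For $y\in\cY_0$, the relations (\ref{eqder}) and (\ref{eqshift}) therefore give
\begin{align}
Z_y-d\equiv\zeta\sum_{i=1}^{p-1}\frac{N_{i-1}(x_0+y)}{i!\,S(x_0+y)^{i-1}}\,s^i
\pmod{s^p}.\label{eqTay}
\end{align}
We consider the $\bF$-vector spaces
\[
\cL_i:=\Bigl\{\frac{N(Y)}{S(x_0+Y)^i}\ \Big|\ N\in\bF[Y],\ \deg N<A+ri\Bigr\}.
\]
They increase with $i$, and $\dim\cL_i=A+ri$.
Fix a column $(a,j)$ and $0\leq i<p$.
By (\ref{eqTay}), the coefficient of $s^i$ in $y^a(Z_y-d)^j$, regarded as a function of
$y\in\cY_0$, is the restriction of an element of $\cL_i$.

Let $\cV_i$ be the space of all $(v_y)\in\bF^{\cY_0}$ such that $\sum_yv_y\phi(y)=0$ for
every $\phi\in\cL_i$.
Then $\cV_0\supset\cV_1\supset\cdots$ and $\dim\cV_i\geq(g-A-ri)_+$.
For $i<p$, a linear combination of the rows indexed by $\cY_0$ with coefficient vector in
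$\cV_i$ is divisible by $s^{i+1}$.

We take a basis of $\bF^{\cY_0}$ which contains a basis of each $\cV_i$, and replace those
$g$ rows by the corresponding combinations.
This multiplies $D$ by a non-zero constant.
Each of the other rows is regular at $x_0$ after multiplication by its factor
$G(x+y)^{J-1}$.
Since $g<p$, the order of $D$ at $x_0$ is at least
\[
\sum_{i=0}^{p-1}\dim\cV_i\geq\sum_{i\geq0}(g-A-ri)_+\geq\frac{(g-A)_+^2}{2r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcount}]
There are $n$ choices of $\zeta$, and $S$ has at most $r$ zeros.
Hence it suffices to bound $N:=\#\{1\leq m\leq M\mid m\in\cB\}$, and we may suppose that
$N\geq5B$.
We put
\[
J=\Bigl\lceil\frac{4M}{N}\Bigr\rceil,\qquad
A=\Bigl\lfloor\frac{M}{BJ}\Bigr\rfloor,\qquad k=AJ.
\]
Then $J\leq5M/N\leq M/B$, so that $A\geq1$ and $M/(2B)\leq k\leq M/B$.
By Lemma \ref{lemrank}, there is a set $\cY\subset\{1,\ldots,M\}$ of $k$ elements for which
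$D\neq0$.

Let $x_0$ run over the integers with $|x_0|<M$.
There are fewer than $2M$ of them, and they are distinct modulo $p$.
Each pair $(m,y)$ with $1\leq m\leq M$, $m\in\cB$ and $y\in\cY$ is counted by $g(m-y)$.
Since $A=k/J\leq kN/(4M)$, we get
\[
\sum_{x_0}(g(x_0)-A)_+\geq kN-2MA\geq\frac{kN}{2}.
\]
By Cauchy's inequality, Lemma \ref{lemorder} and (\ref{eqdeg}),
\[
\frac{k^2N^2}{16rM}\leq\sum_{x_0}\frac{(g(x_0)-A)_+^2}{2r}\leq\deg D\leq(c+1)kJp.
\]
With $k\geq M/(2B)$ and $J\leq5M/N$, this yields $N^3\leq160\,rB(c+1)Mp$.
\end{proof}

\section{Fermat quotients of units}\label{seUnit}

From now on $p\geq5$.
Let $W$ be the ring of integers of the maximal unramified extension of $\bQ_p$.
Its residue field is $\bF$, and we denote its Frobenius automorphism by $\sigma$.
The Fermat quotient $q(\alpha)\in\bF$ of $\alpha\in W^\times$ is defined by
\[
\alpha^\sigma\equiv\alpha^p\bigl(1+p\,q(\alpha)\bigr)\pmod{p^2}.
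\]
The map $q:W^\times\to\bF$ is a homomorphism.
If $p$ is unramified in a number field $K$, the embeddings $\iota:\cO_K\to W$ give a
homomorphism
\[
q_K:\cO_K^\times/(\cO_K^\times)^p\longrightarrow\bF^{[K:\bQ]},\qquad
\varepsilon\longmapsto\bigl(q(\iota\varepsilon)\bigr)_\iota.
\]
The following criterion is well known (cf. \cite{MN90}, \cite[Section 2]{BR20}).

\begin{lemma}\label{lemcrit}
If $p$ is unramified in $K$, $p\nmid h_K$ and $q_K$ is injective, then $K$ is $p$-rational.
\end{lemma}
\begin{proof}
Let $\mathcal{U}$ be the maximal pro-$p$ quotient of $(\cO_K\otimes\bZ_p)^\times$.
As $p$ is odd and unramified, $\mathcal{U}$ and $\cO_K^\times\otimes\bZ_p$ are free
$\bZ_p$-modules, of ranks $[K:\bQ]$ and $[K:\bQ]-r_2-1$.
Since $p\nmid h_K$, class field theory identifies $\mathfrak{X}_K$ with the cokernel of
$\cO_K^\times\otimes\bZ_p\to\mathcal{U}$.
This map is injective modulo $p$, because $q_K$ factors through
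$\mathcal{U}/\mathcal{U}^p$.
Hence its cokernel is free of rank $r_2+1$.
\end{proof}

We turn to the fields $L_m$.
Put
\[
X_0=X,\quad X_1=-\frac{1}{X+1},\quad X_2=-\frac{X+1}{X},\qquad
U(X):=X_0+X_1+X_2,
\]
with subscripts taken modulo $3$.
The substitution $\tau:X\mapsto X_1$ sends $X_i$ to $X_{i+1}$, and its fixed field in
$\bF(X)$ is $\bF(u)$, where $u=U(X)$.
We have $f_m(X)=X(X+1)(U(X)-m)$.
For a primitive cube root of unity $\omega$, we also have
\begin{align}
U'(X)=\frac{(X^2+X+1)^2}{X^2(X+1)^2},\qquad
U(X)-3\omega=\frac{(X-\omega)^3}{X(X+1)}.\label{eqU}
\end{align}
We introduce
\[
w(X):=XU'(X),\qquad V(X):=\frac{U(X^p)-U(X)^p}{p}.
\]
The function $V$ is a polynomial in $\bZ[X]$ divided by $X^p(X^p+1)(X+1)^p$, so it can be
reduced modulo $p$.

Suppose that $p\nmid\Delta_m$.
Then $p$ is unramified in $L_m$, and $f_m$ has three roots $\theta_i=X_i(\theta)$ in $W$.
The numbers $\theta_i$ and $\theta_i+1$ are algebraic units, because $f_m(0)=-1$ and
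$f_m(-1)=1$.
Since $\Delta_m=(m-3\omega)(m-3\omega^2)$, it follows from (\ref{eqU}) that
$\theta_i^2+\theta_i+1\in W^\times$.
Taylor's formula gives
\[
m=U(\theta_i^\sigma)\equiv U(\theta_i^p)+p\,q(\theta_i)w(\theta_i^p)\pmod{p^2},
\]
and $U(\theta_i^p)=m^p+pV(\theta_i)$.
Thus we obtain the formula
\begin{align}
q(\theta_i)=\frac{\delta(m)-V(\theta_i)}{w(\theta_i^p)}\quad\text{in}\ \bF.\label{eqq}
\end{align}

\begin{lemma}\label{lemcubic}
Let $1\leq M\leq p/2$.
For all but $O((Mp)^{1/3})$ of the integers $1\leq m\leq M$, we have $p\nmid\Delta_m$ and
the matrix $(q(\theta_{i+j}))_{0\leq i,j\leq2}$ has rank two.
For these $m$, the map $q_{L_m}$ is injective.
\end{lemma}
\begin{proof}
The rows of the matrix are images of units under $q_{L_m}$, and the source of $q_{L_m}$
has dimension two over $\bF_p$.
So the last assertion follows from the first.
At most two of the integers $m$ satisfy $p\mid\Delta_m$.
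For the others, the matrix is a circulant up to the order of its rows, and
$\sum_iq(\theta_i)=0$ because $\theta_0\theta_1\theta_2=1$.
Hence it has rank two unless
\begin{align}
q(\theta_0)+\omega q(\theta_1)+\omega^2q(\theta_2)=0\label{eqbad}
\end{align}
for one of the two primitive cube roots of unity $\omega\in\bF$.

We fix $\omega$ and work in $\bF(X)$.
From $U(X_i)=U(X)$ we get $1/w(X_i)=X_i'/(X_iU'(X))$, and so
\[
\lambda(X):=\sum_{i=0}^2\frac{\omega^i}{w(X_i)}
=\frac{(1-\omega)X(X+1)}{(X-\omega)^2(X-\omega^2)}.
\]
By (\ref{eqU}), we have $\lambda(X)^{-3}=R(u)$, where
\[
R(u):=(1-\omega)^{-3}(u-3\omega)^2(u-3\omega^2).
\]
This polynomial is not a cube in $\bF(u)$.
Note that $\lambda(X^p)=\sum_i\omega^i/w(X_i^p)$ and $\lambda(X^p)^{-3}=R(u^p)$.
Now we put
\[
Z:=\frac{1}{\lambda(X^p)}\sum_{i=0}^2\frac{\omega^iV(X_i)}{w(X_i^p)}.
\]
The substitution $\tau$ multiplies both $\lambda(X^p)$ and the sum by $\omega^{-1}$.
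Therefore $Z\in\bF(u)$, and its degree is $O(p)$.
Differentiating the definition of $V$, we see that
\[
\frac{d}{du}V(X_i)=\frac{V'(X_i)}{U'(X_i)}=\frac{w(X_i^p)}{w(X_i)}-u^{p-1}.
\]
Functions of $X^p$ have derivative zero, and hence
\[
\bigl(Z'(u)+u^{p-1}\bigr)^3=\Bigl(\frac{\lambda(X)}{\lambda(X^p)}\Bigr)^3
=\frac{R(u^p)}{R(u)}.
\]

If $p\nmid\Delta_m$, the residues of the $\theta_i$ differ from $0$, $-1$, $\omega$ and
$\omega^2$.
Thus $Z$ is regular at $m$ and $\lambda(\theta^p)\neq0$.
By (\ref{eqq}), the left side of (\ref{eqbad}) equals $\lambda(\theta^p)(\delta(m)-Z(m))$.
The lemma now follows from Theorem \ref{thcount} with $n=r=3$.
\end{proof}

\begin{lemma}\label{lemquad}
Let $H\in\bZ[u]$ be non-constant, with $H(m)\geq3$ for all $m\geq1$, and let
$1\leq M\leq p/2$.
For all but $O_H((Mp)^{1/3})$ of the integers $1\leq m\leq M$, the prime $p$ is unramified
in the real quadratic field $K=\bQ(\sqrt{H(m)^2-4})$ and $q_K$ is injective.
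\end{lemma}
\begin{proof}
We may suppose that $p$ is so large that $H'$ is non-zero modulo $p$.
We discard the $O_H(1)$ integers $m$ with $p\mid H'(m)(H(m)^2-4)$.
For the others, $p$ is unramified in $K$, and a root $\varepsilon\in W$ of $T^2-H(m)T+1$
is the image of a unit of $K$.
The source of $q_K$ has dimension one, so it is enough to count the $m$ with
$q(\varepsilon)=0$.

Let $\Phi\in\bZ[z]$ be defined by $\Phi(T+T^{-1})=T^p+T^{-p}$.
With $z=T+T^{-1}$, we have
\[
\Phi(z)\equiv z^p,\qquad
\frac{\Phi'(z)}{p}=\frac{T^p-T^{-p}}{T-T^{-1}}\equiv(z^2-4)^{(p-1)/2}\pmod p.
\]
We define elements of $\bF(u)$ by
\[
Z(u):=\frac{1}{H'(u^p)}\cdot\frac{\Phi(H(u))-H(u^p)}{p},\qquad
R(u):=\frac{H(u)^2-4}{H'(u)^2}.
\]
Then $\deg Z\leq p\deg H$ and $Z'+u^{p-1}=R^{(p-1)/2}$, so (\ref{eqZ}) holds with $n=2$.
The function $R$ is not a square: an identity $H^2-H_1^2=4$ in $\bF[u]$ would force
$H\pm H_1$, and hence $H$, to be constant.

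If $q(\varepsilon)=0$, then
\[
\Phi(H(m))=\varepsilon^p+\varepsilon^{-p}\equiv\varepsilon^\sigma+\varepsilon^{-\sigma}
=H(m)\equiv H(m^p)+p\,\delta(m)H'(m^p)\pmod{p^2},
\]
that is, $Z(m)=\delta(m)$.
We conclude by Theorem \ref{thcount}.
\end{proof}

\section{Proofs of Theorems \ref{thmain}, \ref{thGre} and \ref{thinert}}\label{seProof}

For $m$ near $\sqrt{p\log p}$, our upper bounds for the class numbers exceed $p$ by a power
of $\log p$.
Genus theory removes this excess for most $m$.

\begin{lemma}\label{lemh}
Let $K$ be a number field in which exactly $s$ rational primes ramify.\\
{\rm (i)} If $K$ is cyclic cubic of conductor $f$, then $h_K\leq0.61f$ and
$3^{s-1}\mid h_K$.\\
{\rm (ii)} If $K$ is quadratic of discriminant $d$, then $h_K=O(\sqrt{|d|}\log|d|)$, and
$2^{s-2}\mid h_K$ if $s\geq2$.
\end{lemma}
\begin{proof}
The divisibilities are those of genus theory.
The bound in (ii) follows from the class number formula and $L(1,\chi)=O(\log|d|)$.
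In (i), the class number formula reads $h_K=f|L(1,\chi)|^2/(4\,\mathrm{Reg}_K)$, where
$\chi$ is an even primitive character of conductor $f\geq7$.
For such characters Ramar\'e \cite{Ram01} proved $|L(1,\chi)|\leq\frac12\log f$.
Cusick \cite{Cus84} proved $\mathrm{Reg}_K\geq\frac1{16}\log^2(d/4)$ for totally real cubic
fields of discriminant $d$, and here $d=f^2$.
Hence
\[
h_K\leq\frac f4\Bigl(\frac{\log f}{\log(f/2)}\Bigr)^2
\leq\frac f4\Bigl(\frac{\log7}{\log3.5}\Bigr)^2<0.61f.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemTuran}
Let $(F,\kappa)$ be either $(u^2+3u+9,\,1)$ or $(3u(3u+1)(3u+2)(3u+3),\,4)$, and let $M$ be
large.
For all but $O(M/\log\log M)$ of the integers $1\leq m\leq M$, at least
$0.95\,\kappa\log\log M$ primes $\ell\geq5$ divide $F(m)$ exactly once.
\end{lemma}
\begin{proof}
This is Tur\'an's variance argument.
Modulo a prime $\ell\geq5$, the polynomial $F$ is separable and has $\rho(\ell)$ roots,
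where $\rho(\ell)=1+(\frac{-3}{\ell})$ in the first case and $\rho(\ell)=4$ in the second.
Let $\xi_\ell(m)$ be $1$ if $\ell$ divides $F(m)$ exactly once, and $0$ otherwise.
This function has period $\ell^2$ and mean $\beta_\ell=\rho(\ell)(\ell-1)/\ell^2$.
Summing over $5\leq\ell\leq M^{1/10}$, we put $\nu(m)=\sum\xi_\ell(m)$ and
$\mu=\sum\beta_\ell$.
Mertens' theorem for the residue classes modulo $3$ gives $\mu=\kappa\log\log M+O(1)$.

The product $(\xi_\ell-\beta_\ell)(\xi_{\ell'}-\beta_{\ell'})$ is bounded by $1$ and has
period at most $M^{2/5}$.
Its mean is $0$ for $\ell\neq\ell'$, and at most $\beta_\ell$ for $\ell=\ell'$.
There are at most $M^{1/5}$ pairs $(\ell,\ell')$, so
\[
\sum_{m=1}^M(\nu(m)-\mu)^2\leq M\mu+O(M^{3/5}).
\]
Chebyshev's inequality gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
We may suppose that $p$ is large.
Then $M\leq p/2$ and $(Mp)^{1/3}=O(M/(\log p)^{1/3})$.
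Hence all but $O(M/\log\log p)$ of the integers $1\leq m\leq M$ satisfy the conclusions of
Lemma \ref{lemcubic} and of Lemma \ref{lemTuran} with $F(m)=\Delta_m$.
Let $m$ be one of them.

We have
\[
27f_m\Bigl(\frac{X+m}{3}\Bigr)=X^3-3\Delta_mX-(2m+3)\Delta_m,\qquad
4\Delta_m=(2m+3)^2+27.
\]
If a prime $\ell\geq5$ divides $\Delta_m$ exactly once, this cubic is Eisenstein at $\ell$,
and so $\ell$ ramifies in $L_m$.
The number $s$ of ramified primes is therefore at least $0.95\log\log M$.
The conductor of $L_m$ divides $\Delta_m$, and $0.95\log3>1.04$.
By Lemma \ref{lemh} (i), the quotient $h_{L_m}/3^{s-1}$ is a positive integer of size
\[
O\Bigl(\frac{M^2}{(\log M)^{1.04}}\Bigr)=O\Bigl(\frac{p}{(\log p)^{0.04}}\Bigr).
\]
For large $p$ it is less than $p$, and hence $p\nmid h_{L_m}$.
By Lemma \ref{lemcrit}, the field $L_m$ is $p$-rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
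(i) By a theorem of Okazaki, for which we refer to Hoshi \cite[Theorem 1.4]{Hos11}, the
fields $L_m$ with $m>2389$ are pairwise distinct.
So the assertion follows from Theorem \ref{thmain}.

(ii) We take $m$ as in the proof of Theorem \ref{thmain}, and let $\chi,\bar\chi$ be the
cubic characters of $L_m$.
Their conductor $f$ divides $\Delta_m$, so $p\nmid f$ and $f<2p\log p$.
For $\alpha\in W^\times$, the definition of $q$ shows that $q(\alpha)$ is the $p$-th power
of the residue of $p^{-1}\log_p\alpha\in W$.
The matrix in Lemma \ref{lemcubic} has rank two, and therefore the $p$-adic regulator
$\mathrm{Reg}_p$ of $L_m$ lies in $p^2W^\times$.
By the $p$-adic class number formula \cite[Theorem 5.24]{Was97},
\[
L_p(1,\chi)L_p(1,\bar\chi)=\pm\frac{4h_{L_m}\mathrm{Reg}_p}{f}
\Bigl(1-\frac{\chi(p)}p\Bigr)\Bigl(1-\frac{\bar\chi(p)}p\Bigr)\in W^\times.
\]
For $\psi=\chi,\bar\chi$, the value $L_p(1,\psi)$ is integral, and it is congruent modulo
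$p$ to
\[
L_p(2-p,\psi)=-\bigl(1-\psi(p)p^{p-2}\bigr)\frac{B_{p-1,\psi}}{p-1}
\]
(see \cite[Theorem 5.11 and Corollary 5.13]{Was97}).
Hence both $B_{p-1,\chi}$ and its conjugate $B_{p-1,\bar\chi}$ are units in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thGre}]
Recall that $a=3m$.
Modulo squares, the non-empty products of $a(a+1)$, $a(a+2)$ and $a(a+3)$ are the seven
integers
\[
d_{ij}=(a+i)(a+j)\quad(0\leq i<j\leq3),\qquad d_*=a(a+1)(a+2)(a+3).
\]
We put
\[
H_{ij}(u)=\frac{2(6u+i+j)}{j-i},\qquad H_*(u)=2(9u^2+9u+1).
\]
These polynomials lie in $\bZ[u]$, take values at least $3$ at positive integers, and
satisfy
\[
H_{ij}(m)^2-4=\frac{16\,d_{ij}}{(j-i)^2},\qquad H_*(m)^2-4=4d_*.
\]
In particular none of the seven integers is a square, so that
$\mathrm{Gal}(K_m/\bQ)\cong C_2^4$.

By \cite[Proposition 3.6]{Gre16}, an abelian number field of degree prime to $p$ is
$p$-rational if and only if all of its cyclic subfields are.
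It thus suffices to treat the fifteen quadratic fields $\bQ(\sqrt{-1})$,
$\bQ(\sqrt{\pm d_{ij}})$ and $\bQ(\sqrt{\pm d_*})$.
We may suppose that $p$ is large.
Then $3M+3<p$, and so $p$ is unramified in all of them.
We check the two other hypotheses of Lemma \ref{lemcrit}.

(i) The units.
For the imaginary fields $K$, the source of $q_K$ is trivial.
For the seven real fields, Lemma \ref{lemquad} shows that $q_K$ is injective apart from
$O(M/(\log p)^{1/3})$ values of $m$.

(ii) The class numbers.
By Lemma \ref{lemh} (ii), the fields $\bQ(\sqrt{-1})$ and $\bQ(\sqrt{\pm d_{ij}})$ have
class number $O(M\log M)$, which is less than $p$.
Let $K=\bQ(\sqrt{\pm d_*})$.
By Lemma \ref{lemTuran}, apart from $O(M/\log\log p)$ values of $m$, the number $s$ of
primes ramified in $K$ is at least $3.8\log\log M$.
Since $3.8\log2>2.6$, the positive integer $h_K/2^{s-2}$ is then
\[
O\Bigl(\frac{M^2\log M}{(\log M)^{2.6}}\Bigr)=O\Bigl(\frac{p}{(\log p)^{0.6}}\Bigr).
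\]
For large $p$ it is less than $p$, and hence $p\nmid h_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thinert}]
Let $m\in\{-1,-1-p\}$.
Then $\Delta_m\equiv7\not\equiv0\pmod p$ and $\Delta_m\leq p^2-p+7$.
Since $T^2+T+1$ is irreducible modulo $p$, every $\bF_p[C_3]$-module annihilated by the
norm is a vector space over $\bF_{p^2}$.

We apply this first to the class group of $L_m$ modulo $p$-th powers.
It shows that $p\mid h_{L_m}$ implies $p^2\mid h_{L_m}$.
But Lemma \ref{lemh} (i) gives $h_{L_m}\leq0.61(p^2-p+7)<p^2$, so $p\nmid h_{L_m}$.

We apply it next to the units modulo $p$-th powers, which thus form a simple Galois module.
Hence $q_{L_m}$ is either injective or zero.
The polynomials $f_{-1}$ and $f_{-1-p}$ agree modulo $p$; let $\bar\theta\in\bF$ be a common
root.
If $q_{L_m}$ were zero for both values of $m$, then (\ref{eqq}) would give
$\delta(-1)=V(\bar\theta)=\delta(-1-p)$.
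This is impossible, because $\delta(-1)=0$ and $\delta(-1-p)=-1$.
So Lemma \ref{lemcrit} applies to at least one of the two fields.
\end{proof}

\end{document}
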